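\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}

\title[Khovanov homology of pretzel links: a short proof]{A short computation of the rational Khovanov homology of $3$-strand pretzel links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manion's formula for the unreduced rational Khovanov homology of $3$-strand pretzel links. The homology lies on three diagonals, and the skein exact sequence gives upper bounds for the top and bottom ones. These bounds have almost disjoint supports, which leaves only one answer compatible with the Jones polynomial and Lee's theorem. The argument also combines the cases of the formula into a single expression.
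\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of Manion's formula \cite{Man14} for the unreduced Khovanov homology over $\Q$ of the pretzel links $P(-l,m,n)$ with $2\le l\le m\le n$. This range is the one of interest. For $l,m,n\ge 2$, the link fails to be quasi-alternating exactly when $l\le\min\{m,n\}$ (see \cite{CK,Greene}), and quasi-alternating links have thin homology \cite{MO}. Special families were computed by Suzuki \cite{Suzuki}, Starkston \cite{Starkston} and Qazaqzeh \cite{Qazaqzeh}.

We know of two computations that cover the whole range. The one in \cite{Man14} removes a crossing at a time, carries the full formula as its inductive hypothesis, and decides at every step which generators cancel. The one in \cite{Man18} simplifies Bar-Natan's cobordism complex by Gaussian elimination and a signed count of paths. It determines the reduced homology over the integers, which we do not attempt here.

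Our proof computes no differential and no connecting map. It uses the skein sequence only as an inequality, and it follows only the two outer diagonals through that inequality. The resulting bounds are compared in four short cases, which make up Sections~\ref{sec:odd} and~\ref{sec:even}.

We first fix conventions. The standard diagram of $P(-l,m,n)$ has three vertical columns, with $l$ left-handed, $m$ right-handed and $n$ right-handed half twists. We identify a bigraded vector space with its Poincar\'e polynomial in $q$ (quantum grading) and $t$ (homological grading). For any integer $j$, put
\[
z=q^2t,\qquad [j]=\frac{1-z^j}{1-z},\qquad
\eps_j=\begin{cases}1& j\text{ even},\\ 0& j\text{ odd}.\end{cases}
\]
The integer $l\ge2$ is fixed throughout. Choose any orientation of the standard diagram, let $n_-$ be its number of negative crossings, and define $K=K(m,n)$ by
\begin{equation}\label{eq:norm}
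Kh(P(-l,m,n))=q^{m+n-1-3n_-}\,t^{-n_-}\,K(m,n).
\end{equation}
The answer is expressed through
\begin{align*}
J&=1+z[l]^2-z^{l-1}[3]+z^{l+m}+z^{l+n}-z^{2l+1}[m-l][n-l],\\
E&=\eps_l+\eps_m z^{l+m}+\eps_n z^{l+n}+\eps_{m-l}\,\eps_{n-l}\,z^{m+n},\\
G&=z\,(J-E)/(1+z).
\end{align*}
As we will see, $J$ is a normalization of the Jones polynomial, $E$ records the degrees of Lee's generators, and $G$ is a polynomial. Write $G=G^+-G^-$, where $G^+$ collects the terms with positive coefficient.

\begin{theorem}\label{thm:uniform}
Suppose $2\le l\le m\le n$. Then
\begin{equation}\label{eq:shape}
K=(1+q^2)E_L+(1+q^4t)\,\alpha+q^{-2}\big((1+q^2)E_U+(1+q^4t)\,\beta\big),
\end{equation}
where, taking the minimum coefficient by coefficient,
\[
\alpha=G^+/z,\qquad E_U=\min(E,G^-),\qquad \beta=G^--E_U,\qquad E_L=E-E_U.
\]
\end{theorem}

Manion's statement is recalled as Theorem~\ref{thm:manion}. It is what one gets by carrying out the division by $1+z$, which we do in Section~\ref{sec:expand}.

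The outside results we use are the homology of the $2$-strand torus links, Lee's theorem, and Rasmussen's theorem on slice knots. Several ideas are also borrowed. The skein triangles, the description of the answer by knight's moves and exceptional pairs, the special role of $m=l$ and $m=l+1$, and the use of the sliceness of $P(-l,l,n)$ all appear in \cite{Man14}. Following diagonals through a skein sequence is a standard way to bound homological width \cite{MO,Lowrance}, and Lobb and Zentner \cite{LZ} use such arguments for pretzel knots. What we add is the criterion of Proposition~\ref{prop:criterion}, and the observation that crude bounds from the last two columns are enough to verify it.

\section{The general formula}\label{sec:formula}

This section states the theorem in the form of \cite{Man14}. Its sequences are not needed again until Section~\ref{sec:expand}.

\subsection{Bigraded vector spaces.}
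Inequalities between polynomials are meant coefficient by coefficient. \emph{Degree} always means $t$-degree. For a polynomial $f$ in $z$, the coefficient of $z^i$ is written $f_i$. A \emph{diagonal} is the set of monomials $q^\delta z^i$ with $\delta$ fixed. A monomial times $1+q^2$ is an \emph{exceptional pair}, and a monomial times $1+q^4t=1+q^2z$ is a \emph{knight's move}.

We identify a sequence $x=(x_0,\dots,x_r)$ with $\sum x_iz^i$. For $0\le e\le x$, put
\[
V[x,e]=(1+q^4t)(x-e)+(1+q^2)e.
\]
We call this the space with sequence $x$ and with $e_i$ exceptional pairs on the entry $x_i$. Thus \eqref{eq:shape} reads
\begin{equation}\label{eq:shapeV}
K=V[\alpha+E_L,E_L]+q^{-2}\,V[\beta+E_U,E_U].
\end{equation}

\subsection{An example, and some definitions.}
For the torus knot $T_{3,4}=P(-2,3,3)$ we have $n_-=0$, $J=1+z^2+z^5$ and $E=1$. Hence $G=z^3-z^4+z^5$, so $\alpha=z^2+z^4$ and $\beta=z^4$. Theorem~\ref{thm:uniform} gives the familiar answer
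\[
Kh(T_{3,4})=q^5+q^7+(1+q^4t)(q^9t^2+q^{11}t^4+q^{13}t^4).
\]

In general the coefficients follow three patterns:
\[
a=(1,0,2,1,3,2,\dots),\quad b=(1,0,2,0,3,1,4,2,\dots),\quad c=(1,1,2,2,3,3,\dots).
\]
As in \cite{Man14}, the symbols $a_k$, $b_k$, $c_k$ stand for the sequences formed by the first $k$ entries. A dot denotes concatenation, an exponent on a sequence denotes repetition, and a bar denotes reversal.

\subsection{Formula for the lower summand.}

\begin{definition}\label{def:lower}
Let
\[
\lambda=\begin{cases}
a_{l-1}\cdot(\frac{l-1}2,\frac{l-1}2)\cdot\overline{a_{l-1}}& l\text{ odd},\\[2pt]
(1)\cdot c_{l-2}\cdot(\frac{l-2}2,\frac l2)\cdot\overline{b_l}& l\text{ even}.
\end{cases}
\]
The space $L_{l,m,n}$ has the following sequence and exceptional pairs.
\begin{center}
\renewcommand{\arraystretch}{1.25}\small
\begin{tabular}{|l|l|l|}
\hline
case & sequence & exceptional pairs\\ \hline
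$l$ odd, $m>l$, $n>l+1$ & $\lambda$ & none\\
$l$ odd, $m=n=l+1$ & $\lambda\cdot(0,1)$ & last entry\\
$l$ odd, $m=l$ & $\lambda\cdot(0)^{n-l}\cdot(1)$ & last entry\\
$l$ even, $m>l$ & $\lambda$ & first entry\\
$l$ even, $m=l<n$ & $\lambda\cdot(0,1)^{\lfloor (n-l)/2\rfloor}$ & first entry; also last if $n$ is even\\
$l$ even, $m=n=l$ & $\lambda+z^{2l}$ & one on first entry, two on last\\ \hline
\end{tabular}
\end{center}
\end{definition}

\subsection{Formula for the upper summand.}

\begin{definition}\label{def:upper}
Put $g=m-l$ and $h=n-m$. For $g\ge1$, the space $U_{l,m,n}$ is given by the following table, whose first column lists the parities of $l,m,n$.
\begin{center}
\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{|c|l|l|}
\hline
& sequence & exceptional pairs\\ \hline
ooo & $a_g\cdot(\frac g2)^h\cdot\overline{a_g}$ & last entry\\
ooe & $a_g\cdot(\frac g2)^{h-1}\cdot\overline{c_g}$ & first entry of $\overline{c_g}$\\
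oeo & $a_{g-1}\cdot(\frac{g+1}2,\frac{g-1}2)^{(h+1)/2}\cdot\overline{c_{g-1}}$ & first $\frac{g+1}2$\\
oee & $a_{g-1}\cdot(\frac{g+1}2,\frac{g-1}2)^{h/2}\cdot(\frac{g+1}2)\cdot\overline{c_{g-1}}$ & first and last $\frac{g+1}2$\\
eoo & $b_{g+1}\cdot(\frac{g+1}2,\frac{g-1}2)^{h/2}\cdot\overline{c_{g-1}}$ & none\\
eoe & $b_{g+1}\cdot(\frac{g+1}2,\frac{g-1}2)^{(h-1)/2}\cdot\overline{c_g}$ & first entry of $\overline{c_g}$\\
eeo & $b_g\cdot(\frac{g+2}2,\frac{g-2}2)^{(h+1)/2}\cdot\overline{c_{g-1}}$ & first $\frac{g+2}2$\\
eee & $b_g\cdot(\frac{g+2}2,\frac{g-2}2)^{h/2}\cdot(\frac{g+2}2)\cdot\overline{a_g}$ & first and last $\frac{g+2}2$; last entry\\ \hline
\end{tabular}
\end{center}
If $h=0$, the ``first and last'' entries coincide, and that entry carries two pairs. The one exception is $l$ odd and $m=n=l+1$, where the sequence is $(1)$ and carries one pair.

For $g=0$ and $l$ odd, $U_{l,l,n}=0$. For $g=0$ and $l$ even, the sequence is $(1,0,1,0,\dots)$ of length $h+1$. It has one pair on its first entry, and another on its last entry if $h$ is even and positive.
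\end{definition}

\subsection{Grading shifts and the general formula.}

\begin{theorem}[Manion \cite{Man14}]\label{thm:manion}
Suppose $2\le l\le m\le n$. For every orientation,
\[
Kh(P(-l,m,n))=q^{\sigma_L}t^{\tau_L}L_{l,m,n}\oplus q^{\sigma_U}t^{\tau_U}U_{l,m,n},
\]
where $\sigma_L=m+n-1-3n_-$, $\tau_L=-n_-$, $\sigma_U=\sigma_L+4l-2\eps_l$ and $\tau_U=\tau_L+2l+1-\eps_l$.
\end{theorem}

The orientations called $RR$, $LL$ and $LR$ in \cite{Man14} are used there for odd $l$, and have $n_-=m+n$, $l+m$ and $l+n$. The orientation $RL$ is used for even $l$, and has $n_-=0$. Substituting these values gives the table of shifts in that paper.

\begin{remark}
Apart from writing out the case $g=0$, we have made three small corrections to the arXiv text of \cite{Man14}. First, one step along a diagonal is $q^2t$; it is misprinted there as $q^4t^2$. Second, for even $l$ the block $c_{l-2}\cdot(\frac{l-2}2)$ is written there as $c_{l-4}\cdot(\frac{l-2}2)^3$. The two agree for $l\ge4$, but the latter is two zeros too long for $l=2$, as $T_{3,4}$ shows. Third, for $l$ odd and $m=n=l+1$, the printed formula puts two exceptional pairs on an entry equal to $1$, which is impossible. One of them belongs to the lower summand. This case is also treated separately in \cite{Man18}.
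\end{remark}

\section{Preliminaries for the proof}

For a diagram $D$, let $\langle D\rangle=q^{2n_--n_+}t^{n_-}Kh(D)$. This is the homology of the cube of resolutions before any overall shift, so it does not depend on the orientation. By \eqref{eq:norm}, $K(m,n)=q^{l+1}\langle D\rangle$ for the standard diagram $D$. We use this notation for all $m,n\ge0$. Since the columns can be permuted by isotopies that preserve crossing signs, $K(m,n)=K(n,m)$.

Call a column \emph{parallel} if its two strands are oriented the same way, and \emph{antiparallel} otherwise. The negative crossings are those of a parallel first column and those of an antiparallel second or third column.

\subsection{Skein sequences.}
Let $T_{2,k}$ be the closure of the $2$-braid $\sigma^k$, oriented as a braid, and put $W_k=q^{-k}Kh(T_{2,k})$. By \cite[\S6.2]{Kh00} and mirror duality,
\begin{equation}\label{eq:W}
\begin{gathered}
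W_k=(1+q^{-2})(1+\eps_kz^k)+(q^{-2}+z)\sum_{0<2j<k}z^{2j}\qquad(k>0),\\
W_0=q^2+2+q^{-2},\qquad W_{-k}(q,t)=W_k(q^{-1},t^{-1}).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:skein}
We have $K(0,1)=z^lW_{-l}$. For $m\ge1$ and $n\ge 0$,
\[
K(m,n)\le K(m-1,n)+z^{l+m}\,W_{n-l},
\]
with equality at $t=-1$. The same holds with the roles of $m$ and $n$ exchanged.
\end{lemma}

\begin{proof}
The diagram of $P(-l,0,1)$ is the closure of $\sigma^{-l}$ with one positive kink. So $K(0,1)=q^{l+1}q^{2l-1}t^lKh(T_{2,-l})=z^lW_{-l}$.

Next, let $D_0$ and $D_1$ be the resolutions of the top crossing of the second column of $D$. The skein exact sequence gives $\langle D\rangle\le\langle D_0\rangle+qt\langle D_1\rangle$, with equality at $t=-1$. Here $D_0$ is the diagram of $P(-l,m-1,n)$, and $D_1$ is the closure of $\sigma^{-l}\sigma^n$ with $m-1$ negative kinks. With the braid orientation, $D_1$ has $n_+=n$ and $n_-=l+m-1$. Hence $q^{l+1}\cdot qt\langle D_1\rangle=z^{l+m}q^{l-n}Kh(T_{2,n-l})$.
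\end{proof}

Write $K(m,n)$ in the variables $q$ and $z$. Let $A(m,n)$ be the coefficient of $q^2$, the \emph{top} diagonal, and let $B(m,n)$ be the coefficient of $q^{-2}$, the \emph{bottom} diagonal. Both are polynomials in $z$. For $k\ge0$, put $S_k=\sum_{0\le 2j\le k}z^{2j}$.

\begin{corollary}\label{cor:bounds}
Let $m,n\ge1$. Then $K(m,n)$ lies on the diagonals $q^2$, $q^0$, $q^{-2}$. The following statements hold, also with the roles of $m$ and $n$ exchanged.
\begin{enumerate}
\item[(a)] If $n<l$, then $B(m,n)=0$ and $\deg K(m,n)\le l+\max\{m,n\}$.
\item[(b)] If $n>l$, then $A(m,n)\le A(m-1,n)$. Also $A(m,l)\le A(m-1,l)+z^{l+m}$.
\item[(c)] If $n\ge l$, then $B(m,n)\le B(m-1,n)+z^{l+m}S_{n-l}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:W}, every $W_k$ lies on the three diagonals. Its top diagonal is $0$ for $k>0$ and $1$ for $k=0$, which gives (b). Its bottom diagonal is $S_k$ for $k\ge0$, which gives (c). For the other claims, apply Lemma~\ref{lem:skein} repeatedly to pass from $(0,1)$ to $(0,n)$ and then to $(m,n)$. If $n<l$, only $W_k$ with $k<0$ occur. These have no bottom diagonal and no terms of positive degree.
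\end{proof}

\subsection{Knight's moves and exceptional pairs.}
We use two theorems about Lee's deformation of the Khovanov complex. Lee homology has a basis indexed by the orientations of $D$, and each basis element lies at the corresponding oriented resolution, so in unshifted degree $n_-$ (Lee \cite{Lee}; see also \cite[\S2]{Ras}). For a slice knot, the spectral sequence from $Kh$ to Lee homology ends at $q^{-1}+q$ (Rasmussen \cite{Ras}).

The next lemma is well known. We include the usual argument; see \cite{Kh06,ILM} for the splitting it uses.

\begin{lemma}\label{lem:lee}
If $\langle D\rangle$ lies on three adjacent diagonals, then it is a sum of knight's moves and exceptional pairs, and the exceptional pairs form the last page of Lee's spectral sequence. In particular, there is one pair in degree $n_-$ for each orientation of $D$ up to overall reversal.
\end{lemma}

\begin{proof}
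Form the cube complex $C$ from the Frobenius algebra $\Q[X]$ over $\Q[X^2]$, where $X$ lowers the quantum grading by $2$. A basepoint makes $C$ a finite complex of free graded $\Q[X]$-modules. Setting $X^2=0$ gives Khovanov's complex, and setting $X^2=1$ gives Lee's. By the graded Smith normal form, $C$ is a direct sum of shifted copies of $\Q[X]$ and of complexes $\Q[X]\xrightarrow{X^j}\Q[X]$ with $j\ge0$.

A copy of $\Q[X]$ contributes an exceptional pair, which survives to Lee homology. A two-term complex becomes acyclic when $X^2=1$. When $X^2=0$, it contributes nothing for $j=0$, a knight's move for $j=1$, and a shift of $(1+q^2)(1+q^{2j}t)$ for $j\ge2$. The last expression fits on three adjacent diagonals only for $j=2$, and then it is two knight's moves.
\end{proof}

\begin{lemma}\label{lem:orient}
The sum of $z^{n_-}$ over the orientations of the standard diagram, up to overall reversal, is $E$.
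\end{lemma}

\begin{proof}
The columns are joined in a circle by three top arcs and three bottom arcs. Direct the top arcs arbitrarily. A column is antiparallel exactly when its two top arcs run the same way around the circle. So either all three columns are antiparallel or exactly one is. Each of these four patterns arises once up to reversal.

Follow the strands down a column. Its two bottom arcs must run opposite to the top arcs above them, unless the column is antiparallel and odd, in which case they must run the same way. We get an orientation exactly when all three columns impose the same rule. Thus a single antiparallel column is allowed exactly when that column is even, and it gives $n_-=0$, $l+m$ or $l+n$ for the first, second or third column. Three antiparallel columns are allowed exactly when $l,m,n$ have the same parity, and they give $n_-=m+n$.
\end{proof}

By Corollary~\ref{cor:bounds} and these two lemmas, for all $m,n\ge1$ the space $K(m,n)$ has the form \eqref{eq:shape} for \emph{some} $\alpha,\beta,E_L,E_U$ with nonnegative coefficients, and $E_L+E_U=E$. From now on the four letters denote these unknowns. Reading off the outer diagonals,
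\begin{equation}\label{eq:AB}
A=E_L+z\alpha,\qquad B=E_U+\beta.
\end{equation}
A knight's move that starts in degree $i$ ends in degree $i+1$. Therefore
\begin{equation}\label{eq:top}
\deg K\le i\quad\Longrightarrow\quad B_i=(E_U)_i.
\end{equation}

\subsection{Jones polynomial calculation.}

\begin{lemma}\label{lem:jones}
Let $m,n\ge1$. At $t=-1$, where $z=-q^2$, we have $K=(1-z)J$. Consequently
\begin{equation}\label{eq:G}
G=z\alpha-B.
\end{equation}
In particular, if $B=0$ then $A=E+G$.
\end{lemma}

\begin{proof}
At $t=-1$ the sum in \eqref{eq:W} telescopes, and $W_k=z^k-z+1-z^{-1}$ for every integer $k$. Since $[-j]=-z^{-j}[j]$ and $[l]-z[l-1]=1$, we have $J(0,1)=1+z[l]-z^{l-1}$. Also,
\[
J(m,n)-J(m-1,n)=z^{l+m}\big(1-z^{-1}-[n-l]\big).
\]
Multiplying these two expressions by $1-z$ gives $z^lW_{-l}$ and $z^{l+m}W_{n-l}$. As $J$ is symmetric in $m$ and $n$, the first claim follows from Lemma~\ref{lem:skein}.

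Now set $t=-1$ in \eqref{eq:shape} and divide by $1-z$ to get
\[
J=E_L+(1+z)\alpha-z^{-1}\big(E_U+(1+z)\beta\big).
\]
Subtracting $E=E_L+E_U$ leaves $J-E=(1+z)(\alpha-z^{-1}B)$, which is \eqref{eq:G}. If $B=0$, then $E_L=E$ and $z\alpha=G$.
\end{proof}

\subsection{Proof strategy.}
Equation~\eqref{eq:G} determines the unknowns as soon as the outer diagonals do not interfere with each other.

\begin{proposition}\label{prop:criterion}
Theorem~\ref{thm:uniform} holds for $P(-l,m,n)$ provided that, for every $i$,
\begin{equation}\tag{$*$}\label{eq:star}
A_i=0,\qquad\text{or}\qquad B_i=0,\qquad\text{or}\qquad A_i+B_i\le E_i.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:AB}, $A_i+B_i=E_i+\alpha_{i-1}+\beta_i$. So the third alternative means that $\alpha_{i-1}=\beta_i=0$. Under any of the three, one of $\alpha_{i-1}$ and $B_i$ vanishes, and one of $(E_L)_i$ and $\beta_i$ vanishes. The first fact and \eqref{eq:G} give $z\alpha=G^+$ and $B=G^-$. The second gives $\min(E,B)=E_U+\min(E_L,\beta)=E_U$.
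\end{proof}

It remains to check \eqref{eq:star}. By Corollary~\ref{cor:bounds}(a) and (c), $B$ has no terms of degree less than $2l$. So we only need to bound $A$ in degrees at least $2l$. For this we use (b) to compare with a link that has $B=0$, whose top diagonal is known from Lemma~\ref{lem:jones}.

\section{Proof of the general formula for odd $l$}\label{sec:odd}

\subsection{$P(-l,l,n)$ for odd $l$.}

\begin{lemma}\label{lem:oddll}
Let $l$ be odd and $n\ge l$. Then $B(l,n)=0$, so \eqref{eq:star} holds. Moreover, $A(l,n)-z^{l+n}$ has degree at most $2l$.
\end{lemma}

\begin{proof}
Corollary~\ref{cor:bounds}(a) gives $B(l,l-1)=0$ and $\deg K(l,l-1)\le2l$. Lemma~\ref{lem:skein} gives $K(l,n)\le K(l,n-1)+z^{l+n}W_0$. By induction on $n$, we get $\deg K(l,n)\le l+n$ and $B(l,n)\le z^{l+n}$. So $B(l,n)=E_U$ by \eqref{eq:top}.

Here $E=z^{l+n}$, so the link is a knot with $n_-=l+n$, and $Kh=q^{-1}z^{-l-n}K$. A band move across the third column turns this knot into the closure of $\sigma^{-l}\sigma^l$, the $2$-component unlink. Hence the knot is slice, and by Rasmussen's theorem the exceptional pair of $K$ is $(1+q^2)z^{l+n}$. Thus $E_U=0$ and $B(l,n)=0$.

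Finally, $J-E=1+z[l]^2-z^{l-1}[3]+z^{2l}$ has degree $2l$. So does $G$, and $A=E+G$.
\end{proof}

\subsection{$P(-l,m,n)$ for odd $l$ and $m>l$.}

\begin{lemma}\label{lem:oddgen}
If $l$ is odd and $l<m\le n$, then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Since $B(l,n)=0$, Corollary~\ref{cor:bounds}(c) shows that $B(m,n)$ has no terms of degree at most $2l$. Corollary~\ref{cor:bounds}(b) gives two bounds on the top diagonal:
\[
A(m,n)\le A(l,n)\qquad\text{and}\qquad A(m,n)\le A(l+1,n)\le A(l+1,l).
\]
In degrees greater than $2l$, these bounds are $z^{l+n}$ and $z^{2l+1}$, by Lemma~\ref{lem:oddll}. If $n>l+1$, they force $A(m,n)$ to vanish in those degrees, and we are done. Otherwise $m=n=l+1$. Then $B\le z^{2l+1}$ by (c), while $A_{2l+1}\le1$ and $E_{2l+1}=2$.
\end{proof}

\section{Proof of the general formula for even $l$}\label{sec:even}

Let $l$ be even and $n\ge l$. We compare with $P(-l,l-1,n)$, which has $B=0$. For this link $E=1+\eps_nz^{l+n}$, and $J$ agrees with $z^{2l}+z^{2l+1}+\dots+z^{l+n}$ in degrees at least $2l$. Since $A=E+z(J-E)/(1+z)$, we find
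\begin{equation}\label{eq:thin}
A(l-1,n)=\eps_nz^{l+n}+\sum_{\substack{2l<i\le l+n\\ i\text{ odd}}}z^i+(\text{terms of degree}<2l).
\end{equation}

\subsection{$P(-l,l,n)$ for even $l$.}

\begin{lemma}\label{lem:evenll}
If $l$ is even and $m=l\le n$, then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:bounds}(c), $B(l,n)\le z^{2l}S_{n-l}$, which has terms only in even degrees. If $n>l$, then $A(l,n)\le A(l-1,n)$. By \eqref{eq:thin}, the two bounds share a degree only when $n$ is even, and that degree is $l+n$. There both bounds equal $1$, and $E_{l+n}=2$. If $n=l$, then $B\le z^{2l}$, while $A_{2l}\le2$ by (b) and \eqref{eq:thin}, and $E_{2l}=3$.
\end{proof}

\subsection{$P(-l,m,n)$ for even $l$ and $m>l$.}

\begin{lemma}\label{lem:evengen}
If $l$ is even and $l<m\le n$, then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:bounds}(b), $A(m,n)\le A(l+1,n)\le A(l+1,l-1)$. By \eqref{eq:thin}, the only term of this bound in degrees at least $2l$ is $z^{2l+1}$. So it suffices to show that $B(m,n)_{2l+1}=0$.

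Passing from $(l+1,l+1)$ to $(m,n)$ by (c) adds only terms of degree at least $2l+2$. So we may assume $m=n=l+1$. Then
\[
K(l+1,l+1)\le K(l+1,l-1)+(z^{2l}+z^{2l+1})W_1,
\]
which has degree at most $2l+1$ by (a). Since $E=1$, \eqref{eq:top} gives $B_{2l+1}=0$.
\end{proof}

Together with Proposition~\ref{prop:criterion}, Lemmas~\ref{lem:oddll}, \ref{lem:oddgen}, \ref{lem:evenll} and~\ref{lem:evengen} prove Theorem~\ref{thm:uniform}.

\section{Recovering the lower and upper summands}\label{sec:expand}

We now deduce Theorem~\ref{thm:manion}; only polynomial division is involved. By \eqref{eq:norm} and \eqref{eq:shapeV}, we must check that
\[
V[\alpha+E_L,E_L]=L_{l,m,n}\qquad\text{and}\qquad V[G^-,E_U]=z^{2l+1-\eps_l}\,U_{l,m,n}.
\]
Put $k=n-l=g+h$. Then $J-E=F-z^{2l-1}H$, where
\begin{align*}
F&=1+z[l]^2-z^{l-1}[3]+z^{2l}+\eps_l(z^{2l-1}+z^{2l+1}-1),\\
H&=z+\eps_l(1+z^2)+z^2[g][k]-\eps_{m+1}z^{g+1}-\eps_{n+1}z^{k+1}+\eps_g\eps_kz^{g+k+1}.
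\end{align*}
Both $F$ and $J-E$ vanish at $z=-1$, so $H$ does too. We may therefore divide $F$ and $H$ by $1+z$ starting from either end. The patterns $a,b,c$ arise because
\begin{equation}\label{eq:abc}
\begin{gathered}
(1+z)a=(1,1,2,3,4,5,\dots),\qquad (1+z)b=(1,1,2,2,3,4,\dots),\\
(1+z)c=(1,2,3,4,5,6,\dots).
\end{gathered}
\end{equation}

\subsection{The lower sequence.}
The first four terms of $F$ add up to the symmetric sequence
\[
(1)\cdot(1,2,\dots,l-2)\cdot(l-2,\,l-1,\,l-2)\cdot(l-2,\dots,2,1)\cdot(1).
\]
For odd $l$ this is $F$. Dividing from the left gives $a_{l-1}$, which ends in $\frac{l-3}2$, and then $\frac{l-1}2$ twice. By symmetry the quotient is $\lambda$.

For even $l$, adding $z+z^{2l-1}+z^{2l+1}$ to this sequence gives $F+(1+z)$. Dividing from the left gives the first $l+1$ entries $(1)\cdot c_{l-2}\cdot(\frac{l-2}2,\frac l2)$. Dividing from the right gives the remaining entries $\overline{b_l}$. So again the quotient is $\lambda$. For both parities,
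\begin{equation}\label{eq:split}
G=z(\lambda-\eps_l)-z^{2l}u,\qquad\text{where } u=H/(1+z).
\end{equation}

\subsection{The case $m>l$.}
For $1\le i\le g+k+1$, the coefficient of $z^i$ in $z^2[g][k]$ is $\min\{i-1,\,g,\,g+k+1-i\}$. We solve $u_{i-1}+u_i=H_i$ in three ranges, using \eqref{eq:abc}.

\begin{enumerate}
\item The coefficients $H_0,\dots,H_g$ run $0,1,1,2,3,\dots$ for odd $l$, and $1,1,2,2,3,\dots$ for even $l$. So $(u_0,\dots,u_g)$ is $(0)\cdot a_g$ or $b_{g+1}$, respectively.

\item For $g+2\le i\le k$ we have $H_i=g$. So the $h$ entries $u_{g+1},\dots,u_k$ run $x,g-x,x,\dots$, where $x=H_{g+1}-u_g$. If $h\ge1$, then $H_{g+1}=g-\eps_{m+1}$, except that $H_2=1$ when $g=1$ and $l$ is even. In all cases this gives
\[
x=\tfrac g2,\quad \tfrac{g-1}2,\quad \tfrac{g+1}2,\quad \tfrac{g-2}2
\]
when the parities of $l,m$ are oo, oe, eo, ee, respectively.

\item Read downwards, $H_{g+k+1},\dots,H_{k+2}$ are $\eps_g\eps_k,1,2,\dots,g-1$. So $(u_{k+1},\dots,u_{g+k})$ is $\overline{a_g}$ if $g$ and $k$ are even, and $\overline{c_{g-1}}\cdot(0)$ otherwise.
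\end{enumerate}
Concatenate the three ranges, and drop the final zero of (3) and, for odd $l$, the initial zero of (1). The result is the sequence in Definition~\ref{def:upper}. In rows oeo, oee, eeo and eee, the entry $u_g$ is written as the start of the periodic block. In rows ooe and eoe, the entry $u_k=\lceil g/2\rceil$ is written as the start of $\overline{c_g}$. In particular $u\ge0$.

The two terms of \eqref{eq:split} have disjoint supports. For odd $l$, the first has degree $2l$ and $u_0=0$. For even $l$, the first equals $z^{2l+1}$ in degrees at least $2l$, and $u_1=0$. Hence $\alpha=\lambda-\eps_l$ and $G^-=z^{2l}u$. Finally,
\[
E=\eps_l+z^{2l}\big(\eps_mz^g+\eps_nz^k+\eps_g\eps_kz^{g+k}\big).
\]
The terms in parentheses correspond to the entries of $u$ that carry pairs in Definition~\ref{def:upper}. Those entries are positive. When $h=0$ and $m$ is even, two terms coincide, and then $u_g\ge2$ unless $l$ is odd and $g=1$. Outside that case, $E_U=E-\eps_l$ and $E_L=\eps_l$. In that case, $E_U=E_L=z^{2l+1}$. This agrees with Definitions~\ref{def:lower} and~\ref{def:upper}.

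\subsection{The case $m=l$.}
For odd $l$ we have $H=0$. So $\alpha=\lambda$, $G^-=0$ and $E_L=z^{l+n}$.

For even $l$ we have $H=1+z+z^2+(-1)^kz^{k+1}$ and $E=1+z^{2l}+2\eps_nz^{l+n}$. If $k\ge1$, then $u=1+\sum_{i=2}^k(-z)^i$, and \eqref{eq:split} gives
\[
\alpha=\lambda-1+\sum_{0<2j<k}z^{2l+2j},\qquad G^-=z^{2l}S_k.
\]
Hence $E_U=z^{2l}+\eps_nz^{l+n}$ and $E_L=1+\eps_nz^{l+n}$. If $k=0$, then $u=1+z$. So $\alpha=\lambda-1-z^{2l}$, $G^-=E_U=z^{2l}$ and $E_L=1+2z^{2l}$. These are the remaining cases of Definitions~\ref{def:lower} and~\ref{def:upper}, and Theorem~\ref{thm:manion} is proved. \qed

\end{document}
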